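\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Proj}{Proj}
\begin{document}
\title[Infinitely many mutation classes]{Infinitely many mutation classes of rigid Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45 (Primary); 14J33, 13F60, 52B20 (Secondary)}
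\begin{abstract}
Rigid maximally mutable Laurent polynomials, taken up to mutation, are conjectured to classify certain terminal Fano varieties up to deformation. These varieties are bounded, so each dimension should have only finitely many mutation classes. We show that there are infinitely many in every dimension $n\geq 20$. Our polynomials all have the same period, and their toric varieties are $\Q$-Gorenstein degenerations of a single Fano variety. They come from iterating a birational map built on the Markov equation, and are distinguished $3$-adically.
\end{abstract}
\maketitle

\section{Introduction}
A mutation of a Fano polytope, or of a Laurent polynomial supported on it~\cite{ACGK12}, induces a deformation of the associated toric variety~\cite{Ilt12}. Akhtar and Kasprzyk~\cite{AK16} showed that mutations arrange weighted projective planes into trees governed by Markov-type equations. The toric degenerations of $\PP^2$ form a single such tree~\cite{HP10}.

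The hope has been that Fano varieties of any dimension can be classified in this way. Coates, Kasprzyk, Pitton, and Tveiten~\cite[Conjecture~5.1]{CKPT21} predict a bijection between mutation classes of \emph{rigid maximally mutable Laurent polynomials} (rigid MMLPs) in $n$ variables and $\Q$-Gorenstein deformation classes of certain terminal Fano $n$-folds, each taken with a general anticanonical divisor. The variety attached to $f$ should degenerate to the toric variety $X_f$ given by the spanning fan of $\Newt f$. Its regularised quantum period should be the \emph{classical period} of $f$, the series whose $k$th coefficient is the constant term of $f^k$.

In two variables there are exactly ten classes, matching the smooth del~Pezzo surfaces~\cite{KNP17,CKPT21}. In three variables the rigid MMLPs with reflexive Newton polytope give $98$ classes~\cite{CKPT21}. Our main result is that in higher dimensions even finiteness fails.

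\begin{thm}\label{thm:main}
For every $n\geq 20$ there are Laurent polynomials $f_t$, $t\in\Z$, in $n$ variables such that:
\begin{enumerate}
\item\label{main:rigid} each $f_t$ is a rigid MMLP;
\item\label{main:classes} each mutation class contains $f_t$ for only finitely many $t$;
\item\label{main:period} the $f_t$ all have the same classical period;
\item\label{main:fano} there is one Fano $n$-fold $X$, with canonical singularities, such that every $X_{f_t}$ is the special fibre of a $\Q$-Gorenstein family over $\mathbb{A}^1$ whose other fibres are isomorphic to $X$.
\end{enumerate}
\end{thm}

Terminal Fano $n$-folds are bounded, by Birkar's theorem~\cite{Bir21}, and so form finitely many deformation classes. Hence:

\begin{cor}
The conjectured correspondence is false in every dimension $n\geq20$. There is not even a finite-to-one map from mutation classes of rigid MMLPs in $n$ variables to deformation classes of terminal Fano $n$-folds.
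\end{cor}

The closest earlier work is that of Zhou~\cite{Zho20}. By folding the quiver of the four-punctured sphere onto the Markov quiver, Zhou produced a variety with two inequivalent cluster structures, and asked about examples with further ones. The involution $\iota$ of~\S\ref{sec:markov} is a version of the passage between those two structures, and the use of folding is taken from that paper. We add one vertex to the Markov quiver and alternate $\iota$ with mutation at this vertex. No non-zero power of the resulting map $\tau$ is a composite of the available mutations. In~\S\ref{sec:example} we use the $E_8$ root system to build a rigid polynomial $f_0$ whose mutations can all be listed, and set $f_t=\tau^t(f_0)$. In~\S\ref{sec:fano} we construct $X$ by the method of Gross, Hacking, Keel, and Kontsevich~\cite{GHKK18}.

Part~\eqref{main:classes} concerns mutations of Laurent polynomials, as does the conjecture. We do not claim that the Newton polytopes are inequivalent under the coarser relation of combinatorial mutation. The theorem also leaves open the case of smooth Fano varieties.

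\section{Mutations of Laurent polynomials}\label{sec:review}
Let $N$ be a lattice with dual $M$, and let $\omega$ be the invariant volume form on the torus $\operatorname{Spec}\C[N]$. For non-zero $f\in\C[N]$ put
$$f^\tr(u):=\min\{u(m)\mid m\in\Newt f\},\qquad u\in M_\R,$$
and extend this to rational functions by $(f/g)^\tr:=f^\tr-g^\tr$. A lattice polytope is \emph{Fano} if its vertices are primitive and the origin lies in its interior. A \emph{monomial map} is an element of $\GL(N)$ followed by a rescaling of the variables.

\begin{definition}
Given non-zero $w\in M$ and non-zero $h\in\C[w^\perp\cap N]$, let $\mu_{w,h}$ be the automorphism $x^m\mapsto x^mh^{w(m)}$ of the field $\C(N)$. A Laurent polynomial $f$ \emph{admits} $(w,h)$ if $\mu_{w,h}(f)$ is a Laurent polynomial, which is then a \emph{mutation} of $f$. \emph{Mutation equivalence} is generated by mutations and monomial maps.
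\end{definition}

If $f_k$ denotes the part of $f$ of $w$-degree $k$, then $f$ admits $(w,h)$ exactly when $h^k$ divides $f_{-k}$ for all $k>0$. Thus every mutation is a composite of a monomial map and mutations with $h$ irreducible. We do not require $w$ to be primitive. For a tuple $\bg$ of Laurent polynomials, let $S(\bg)$ be the set of pairs $(w,h)$ admitted by every entry, where $h$ is irreducible and is taken up to a unit.

\begin{example}
The polynomial $x+xy+x^{-2}y^{-1}$ admits $((-1,0),1+y)$, and mutates to $x+(1+y)^2x^{-2}y^{-1}$. The toric varieties are $\PP^2$ and $\PP(1,1,4)$.
\end{example}

We need three standard facts.
\begin{enumerate}
\item[(M1)] The map $\mu_{w,h}$ preserves $\omega$ and restricts to an automorphism of $\C[N][1/h]$.
\item[(M2)] The piecewise linear bijection $\varphi(u):=u-h^\tr(u)w$ of $M$ satisfies $(\mu_{w,h}f)^\tr\circ\varphi=f^\tr$~\cite{ACGK12}.
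\item[(M3)] For $h$ irreducible, $\ord_{w,h}(f):=\min_k(k+\ord_hf_k)$ is a valuation, and $f$ admits $(w,h)$ if and only if $\ord_{w,h}(f)\geq0$. The divisorial valuations along which $\omega$ has neither a zero nor a pole are the prime divisors of the torus together with the $\ord_{w,h}$~\cite[\S2.1]{Cor23}.
\end{enumerate}
Let $D(\bg)$ be the set of valuations in~(M3) that are non-negative on all entries of $\bg$. It is the disjoint union of $S(\bg)$ and the set of prime divisors of the torus. Its formation commutes with automorphisms of $\C(N)$ that preserve $\pm\omega$.

\begin{lemma}\label{lem:count}
If $(w,h)\in S(\bg)$ then $|S(\mu_{w,h}\bg)|=|S(\bg)|$.
\end{lemma}
\begin{proof}
By~(M1), $\mu_{w,h}$ induces a bijection $D(\bg)\to D(\mu_{w,h}\bg)$ that permutes the prime divisors of the torus other than $\{h=0\}$. Remove these from both sides.
\end{proof}

Rigid MMLPs are defined in~\cite[Definition~2.6]{CKPT21}. We use only the following criterion.

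\begin{prop}[{\cite[Proposition~8]{CHK22}}]\label{prop:criterion}
Let $f\in\C[N]$ have non-negative integer coefficients, Fano Newton polytope $P$, and exponents generating $N$. Suppose that each element of $S(f)$ has the form $(w,1+x^v)$ with $w$ and $v$ primitive. If $f$ is the unique Laurent polynomial with Newton polytope $P$, vertex coefficients $1$, and constant term $0$ that admits all of $S(f)$, then $f$ is a rigid MMLP.
\end{prop}

A \emph{seed} is a finite family $(w_i,v_i)\in M\times N$ for which $b_{ij}:=w_i(v_j)$ is skew-symmetric. Its quiver has $[b_{ij}]_+:=\max\{b_{ij},0\}$ arrows from $i$ to $j$. Mutation at $k$ negates $(w_k,v_k)$ and acts on the other pairs by
\begin{equation}\label{eq:seed}
(w_i,v_i)\mapsto(w_i,v_i)+[b_{ki}]_+(w_k,v_k).
\end{equation}
To it we attach the automorphism $\mu_{w_k,1+x^{v_k}}$. For a sequence $s$ of mutations, write $(w_i^s,v_i^s)$ for the resulting seed, $\psi_s$ for the composite automorphism, and $\varphi_s$ for the composite of the maps in~(M2). It follows from~\eqref{eq:seed} that the functions $\psi_s^{-1}(x^{v_j^s})$ transform by the rule
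\begin{equation}\label{eq:y}
\hat y_k\mapsto\hat y_k^{-1},\qquad\hat y_j\mapsto\hat y_j\,\hat y_k^{[b_{kj}]_+}(1+\hat y_k)^{-b_{kj}}\quad(j\neq k).
\end{equation}
This is also the rule obeyed by the monomials $\hat y_j=\prod_iA_i^{b_{ij}}$ in the cluster variables $A_i$ of the quiver~\cite{FZ07}.

\section{A birational map from the Markov equation}\label{sec:markov}
We work in $\C(x_1,x_2,x_3,x_4)$, with the lattice
$$L:=\{m\in\Z^4\mid m_3\equiv m_4\bmod2\},\qquad L^\vee=\Z^4+\Z\cdot(0,0,\tfrac12,\tfrac12).$$
The \emph{initial seed} consists of the coordinate functionals $w_1,\ldots,w_4$ and the vectors
$$v_1=(0,2,-2,0),\quad v_2=(-2,0,2,0),\quad v_3=(2,-2,0,-2),\quad v_4=(0,0,2,0).$$
Up to units, the polynomials $h_i:=1+x^{v_i}$ are
$$x_2^2+x_3^2,\qquad x_1^2+x_3^2,\qquad x_1^2+x_2^2x_4^2,\qquad1+x_3^2.$$
When $x_4=1$, the first three give the usual transformations of Markov triples. Let $\mathcal U\subset\C[L]$ be the ring of Laurent polynomials admitting all four pairs $(w_i,h_i)$.

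\subsection{Even seeds}
Call a seed with four pairs \emph{even} if the $w_i$ are a basis of $\Z^4$, the $v_i$ are a basis of $2\Z^4$, and no $v_i/2$ lies in $L$. Each $v_i$ is then primitive in $L$, so $1+x^{v_i}$ is irreducible in $\C[L]$. The initial seed is even. Mutation preserves evenness, because the $b_{ij}$ are even and so~\eqref{eq:seed} fixes each $v_i$ modulo $4\Z^4$.

\begin{lemma}\label{lem:even}
Let $\bg$ be a tuple in $\C[L]$ such that $S(\bg)$ consists of the four pairs $(w_i,1+x^{v_i})$ of an even seed. Then the same holds after mutating $\bg$ by any element of $S(\bg)$.
\end{lemma}
\begin{proof}
Take the monomials dual to the $w_i$ as a cluster with exchange matrix $(b_{ij})$. Admitting the four pairs means being a Laurent polynomial in the four adjacent clusters, that is, lying in the upper bound. As $(b_{ij})$ has full rank, the upper bound is invariant under mutation~\cite[\S1]{BFZ05}. So the mutated tuple admits the four pairs of the mutated seed. By Lemma~\ref{lem:count} there are no others.
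\end{proof}

\subsection{Two involutions}
Put
$$y:=x_4^2,\qquad c:=\frac{x_1^2+x_2^2+x_3^2}{x_1x_2},\qquad G:=(1-y)^2+yc^2,\qquad\bar x_3:=\frac{G}{x_3}.$$
Define $X_k$ for $k\in\Z$ by $X_1=x_1$, $X_2=x_2$, and $X_{k-1}+X_{k+1}=cX_k$. Set
$$Y_k:=\frac{X_{k-1}+yX_{k+1}}{x_3},\qquad Z_k:=\frac{Y_{k-1}+yY_{k+1}}{x_3}=\frac{X_{k-2}+2yX_k+y^2X_{k+2}}{x_3^2}.$$
Write $c=\lambda+\lambda^{-1}$. Any solution $U_k=A\lambda^k+B\lambda^{-k}$ of the recurrence satisfies
$$q(U):=U_{k-1}U_{k+1}-U_k^2=cU_kU_{k+1}-U_k^2-U_{k+1}^2=AB(c^2-4).$$
We have $q(X)=x_3^2$ and $(\lambda^{-1}+y\lambda)(\lambda+y\lambda^{-1})=G$. Therefore
\begin{equation}\label{eq:Z}
q(Z)=\bar x_3^2,\qquad Z_{k+1}+yZ_{k-1}=\bar x_3Y_k,\qquad Y_{k+1}+yY_{k-1}=\bar x_3X_k.
\end{equation}
These identities recover $c$, the $Y_k$, the $X_k$, and $x_3$ from $Z_1,Z_2,\bar x_3,x_4$. Hence we can define field automorphisms
\begin{align*}
\iota&:(x_1,x_2,x_3,x_4)\mapsto(Z_2,Z_1,\bar x_3,x_4),\\
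\rho&:(x_1,x_2,x_3,x_4)\mapsto\bigl(x_2,x_1,x_3,(1+x_3^2)/x_4\bigr).
\end{align*}
By~\eqref{eq:Z}, $\iota$ fixes $c$, exchanges $X_k$ with $Z_{3-k}$, and exchanges $Y_k$ with $Y_{3-k}$. Both maps are involutions. Both commute with $(x_3,x_4)\mapsto(-x_3,-x_4)$, and so preserve $\C(L)$. Their composite $\tau:=\iota\rho$ fixes $c$ and is given by
\begin{equation}\label{eq:tau}
\tau:(x_1,x_2,x_3,x_4)\mapsto\bigl(Z_1,Z_2,\bar x_3,(1+\bar x_3^2)/x_4\bigr).
\end{equation}

\subsection{Unfolding}\label{subsec:unfold}
Consider the \emph{doubled seed}, in the lattice $2\Z^4$, which has two copies $i,i'$ of each pair $(w_i/2,v_i)$. Writing $\mathbf i:=\{i,i'\}$, its quiver $Q$ is
$$\mathbf2\to\mathbf1\to\mathbf3\to\mathbf2,\qquad\mathbf3\to\mathbf4.$$
Here an arrow between two sets stands for one arrow from each element of the first to each element of the second. From now on $\psi_s$, $\varphi_s$, $w_j^s$, and $v_j^s$ refer to the doubled seed.

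To \emph{fold} a cluster monomial of $Q$, set the initial variables at $i$ and $i'$ equal to $x_i$. Folded cluster monomials are Laurent polynomials with non-negative integer coefficients~\cite{LS15}. They admit each $(w_i,h_i)$, by the Laurent phenomenon for the cluster obtained by mutating at $i$ and $i'$.

\begin{prop}\label{prop:unfold}
Let $\gamma$ lie in the group generated by $\iota$ and $\rho$.
\begin{enumerate}
\item\label{unf:monomials} The map $\gamma$ permutes the folded cluster monomials.
\item\label{unf:psi} On $\C(2\Z^4)$ we have $\gamma=A\psi_s$, where $A\in\GL_4(\Z)$ and $s$ takes $Q$ to a quiver isomorphic to $Q$ or its opposite. In particular $\gamma$ preserves $\pm\omega$.
\item\label{unf:trop} There is a piecewise linear bijection $\varphi_\gamma$ of $L^\vee$, equal to $\varphi_s$ followed by a linear map, with $(\gamma f)^\tr\circ\varphi_\gamma=f^\tr$ for all $f$.
\item\label{unf:coeffs} If $f$ and $\gamma f$ are Laurent polynomials then they have the same constant term, and each vertex coefficient of $\gamma f$ is a vertex coefficient of $f$.
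\end{enumerate}
\end{prop}
\begin{proof}
Let $a:=(X_1^2+yX_2^2)/x_3$ and $b:=\iota(a)$. Using $q(X)=x_3^2$ for the first two identities, and $X_0=cX_1-X_2$ and $X_3=cX_2-X_1$ for the third, we find
$$X_1Y_2=a+yx_3,\qquad X_2Y_1=a+x_3,\qquad a\bar x_3=Y_2^2+yY_1^2.$$
Applying $\iota$ to these and to the definition of $a$ gives
$$Z_2Y_1=b+y\bar x_3,\quad Z_1Y_2=b+\bar x_3,\quad bx_3=Y_1^2+yY_2^2,\quad b\bar x_3=Z_2^2+yZ_1^2.$$
These are the folded exchange relations for the following sequence of mutations of $Q$.
$$\begin{array}{c|c|l}
\text{mutate at}&\text{values at }\mathbf1,\mathbf2,3,3'&\text{resulting quiver}\\\hline
3&X_1,\,X_2,\,a,\,x_3&3\to\mathbf1\to3'\to\mathbf2\to3,\quad\mathbf1,3'\to\mathbf4\to3\\
\mathbf1,\mathbf2&Y_2,\,Y_1,\,a,\,x_3&3\to\mathbf2\to3'\to\mathbf1\to3,\quad\mathbf3\to\mathbf4\\
\mathbf3&Y_2,\,Y_1,\,\bar x_3,\,b&3\to\mathbf1\to3'\to\mathbf2\to3,\quad\mathbf2\to\mathbf4\to\mathbf3\\
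\mathbf1,\mathbf2&Z_1,\,Z_2,\,\bar x_3,\,b&3\to\mathbf2\to3'\to\mathbf1\to3,\quad3'\to\mathbf4\to\mathbf2,3\\
3'&Z_1,\,Z_2,\,\bar x_3,\,\bar x_3&\mathbf2\to\mathbf1\to\mathbf3\to\mathbf2,\quad\mathbf4\to\mathbf3
\end{array}$$
After exchanging $\mathbf1$ and $\mathbf2$, the last quiver is the opposite of $Q$. Thus $\iota$ is the folding of a cluster automorphism. So is $\rho$, as mutation at $\mathbf4$ produces the same quiver. This proves~\eqref{unf:monomials}.

Choose $s$ leading to the cluster that folds to $(\gamma^{-1}x_i)$. By~\eqref{eq:y}, each $\gamma^{-1}(x^{v_i})$ equals some $\psi_s^{-1}(x^{\pm v_j^s})$. The $v_i$ generate $2\Z^4$, so $\psi_s\gamma^{-1}$ is given by an element of $\GL_4(\Z)$. This proves~\eqref{unf:psi}.

Take $u\in\R^4$ with $\Q$-linearly independent entries, and order monomials by $u$. By~\eqref{unf:psi} the lowest terms of the $\gamma(x_i^2)$ have coefficient $1$, and their exponents form a basis of $2\Z^4$. By positivity the same holds for the $\gamma(x_i)$ and $\Z^4$. Substituting these lowest terms into $f$ therefore produces no cancellation. This gives the statement on vertex coefficients, and extends the formula in~(M2) from $\C(2\Z^4)$ to all $f$. The map $\varphi_\gamma$ preserves $L^\vee$ because $\gamma^{\pm1}$ preserve $\C(L)$.

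Finally, for small $r>0$ the map $\gamma$ carries the cycle $\{|x_i|=r^{u_i}\}$ to a generator of $H_4((\C^\times)^4,\Z)$. Integrating $f\omega$ over this image shows that the constant terms agree up to a sign independent of $f$. Taking $f=1$ fixes the sign.
\end{proof}

\subsection{A $3$-adic obstruction}
Let $\Gamma$ be the group of automorphisms of $\C(x_1,\ldots,x_4)$ generated by $\GL_4(\Z)$ and the $\mu_{w,1+x^v}$ with $w\in\Z^4$ and $v\in2\Z^4$. It contains the mutations of every even seed. The next argument is modelled on the classical proof that no Markov number is divisible by $3$.

\begin{prop}\label{prop:3adic}
If $\tau^k$ agrees on $\C(2\Z^4)$ with an element of $\Gamma$, then $k=0$.
\end{prop}
\begin{proof}
Since $-1$ is not a square modulo $3$, we have $\ord_3(1+r^2)=\min\{0,2\ord_3r\}$ for all $r\in\Q^\times$. Hence $\Gamma$ acts on $\Q_{>0}^4$, and the $3$-adic valuations of the image of a point depend only on those of the point.

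Taking inverses if necessary, suppose that $k>0$. Consider the two points
$$(3^7,3^7,3^7,1)\qquad\text{and}\qquad(3^7,3^7,5\cdot3^7,1).$$
They have the same valuations, but $c=3$ at the first and $c=27$ at the second. Let $\alpha_k$ and $\beta_k$ be the valuations of $\tau^k(x_3)$ and $\tau^k(x_4)$ at one of these points. As $G=c^2$ there, \eqref{eq:tau} gives $\alpha_1=-5$ and $\alpha_1=-1$ respectively, and $\beta_1=2\alpha_1$.

If $\beta_k<\alpha_k<0$ then, since $c$ is unchanged,
$$\alpha_{k+1}=4\beta_k-\alpha_k,\qquad\beta_{k+1}=2\alpha_{k+1}-\beta_k,$$
and again $\beta_{k+1}<\alpha_{k+1}<0$. So $\alpha_k$ is non-zero, and its value at the first point is five times its value at the second. This is impossible for an element of $\Gamma$.
\end{proof}

\section{An infinite number of mutation classes}\label{sec:example}
\subsection{Eight functions in four variables}
Call a tuple $\bg=(g_1,\ldots,g_8)$ in $\C[L]$ \emph{admissible} if $S(\bg)$ consists of the four pairs of an even seed and
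\begin{equation}\label{eq:height}
\min_jg_j^\tr(u)\leq-2\qquad\text{for all non-zero }u\in L^\vee.
\end{equation}
By Lemma~\ref{lem:even} and~(M2), mutation by an element of $S(\bg)$ preserves admissibility. From now on we fix
$$\bg:=\Bigl(X_0,\;X_1,\;X_2,\;X_3,\;x_4^2,\;\frac{(1+x_3^2)^2}{x_4^2},\;\bar x_3x_4,\;Z_1^2\Bigr).$$
Each $g_j$ is a folded cluster monomial in $\C[L]$. It is either a monomial, or becomes one after applying some $\mu_{w_i,h_i}$ or $\iota$. The $g_j$ generate the field $\C(L)$, since $x_3^2=X_1X_3-X_2^2$ and $g_7=Gx_4/x_3$. The relevant Newton polytopes are the convex hulls of the following points.
$$\begin{array}{c|l}
g_1&(2,-1,0,0),\ (0,-1,2,0)\\
g_2,\ g_3,\ g_5&(1,0,0,0),\ (0,1,0,0),\ (0,0,0,2)\text{ respectively}\\
g_4&(-1,2,0,0),\ (-1,0,2,0)\\
g_6&(0,0,0,-2),\ (0,0,4,-2)\\
g_7&(0,0,-1,1),\ (0,0,-1,5),\ (2,-2,-1,3),\ (-2,2,-1,3),\ (-2,-2,3,3)\\
Z_1&(3,-2,-2,0),\ (-1,-2,2,0),\ (-1,0,0,0),\ (-1,2,-2,4),\ (-1,0,0,4)
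\end{array}$$

\begin{lemma}\label{lem:admissible}
The tuple $\bg$ is admissible, and $S(\bg)=\{(w_i,h_i)\mid1\leq i\leq4\}$.
\end{lemma}
\begin{proof}
The four pairs are admitted, by~\S\ref{subsec:unfold}. Conversely let $(u,h)\in S(\bg)$ and write $\nu:=\ord_{u,h}$. If $\mathrm{in}(f)$ denotes the part of $f$ of lowest $u$-degree, then
$$f^\tr(u)\leq\nu(f)\leq f^\tr(u)+\ord_h\mathrm{in}(f).$$
Since $\nu$ is non-negative on $x_1,x_2,x_3^2,x_4^2$, all $u_i\geq0$. Put $\delta_i=1$ if $h=h_i$ and $\delta_i=0$ otherwise. From $g_4$, $g_1$, and $g_6$ we obtain
$$u_1\leq2\min\{u_2,u_3\}+\delta_1,\qquad u_2\leq2\min\{u_1,u_3\}+\delta_2,\qquad u_4\leq\delta_4.$$
If $u_3=0$ then $u$ is integral, and $(u,h)=(w_i,h_i)$ for some $i\in\{1,2,4\}$.

Suppose that $u_3>0$. Then $\delta_4=0$, so $u_4=0$ and $u$ is integral. From $g_7$ we have $\nu(G)\geq u_3\geq1$. Let
$$\kappa:=c^\tr(u)=2\min\{u_1,u_2,u_3\}-u_1-u_2\leq0.$$
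If $\kappa<0$ then $\mathrm{in}(G)=y\,\mathrm{in}(c)^2$ with $\mathrm{in}(c)$ square-free, giving the contradiction $\nu(G)\leq2\kappa+2\leq0$. So $\kappa=0$, that is, $u_1=u_2\leq u_3$. Now $\mathrm{in}(G)=(1-y)^2+y\,\mathrm{in}(c)^2$ is a monic quadratic in $y$ with distinct non-zero roots, and so is square-free. Hence $u_3=1$ and $h$ divides $\mathrm{in}(G)$. Two cases remain.

If $u=(0,0,1,0)$ then $\mathrm{in}(Z_1)$ is a monomial times $h_3^2$ and has negative degree, so $h=h_3$. If $u=(1,1,1,0)$ then $G$ and $Z_1$ are homogeneous of degrees $0$ and $-1$, so $h$ divides both. But $G$ is irreducible as a quadratic in $y$, because $c^2-4$ is not a square in $\C(x_1,x_2,x_3)$. Thus $G$ and $Z_1$ are proportional as quadratics in $y$. This gives $X_{-1}=X_3$, which is false.

It remains to prove~\eqref{eq:height}. Suppose that $u\in L^\vee$ has all $g_j^\tr(u)\geq-1$. From $g_2$, $g_4$, and $g_6$,
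$$u_1\geq-1,\qquad2u_2\geq u_1-1,\qquad u_4\leq\tfrac12,\qquad4u_3\geq2u_4-1.$$
Since $Z_1^\tr(u)$ is an integer and $g_8=Z_1^2$, we have $Z_1^\tr(u)\geq0$. Noting that $(1,0,-2,2)\in\Newt Z_1$, we get
$$u_1\leq0,\qquad4u_4\geq u_1,\qquad u_1\geq2(u_3-u_4),\qquad3u_1\geq2(u_2+u_3).$$
It follows in turn that $u_4\in\{0,\frac12\}$, that $u_3\geq u_4$, that $u_1=0$ and $u_3=u_4$, and that $u_2\geq0$. The last inequality now forces $u=0$.
\end{proof}

\begin{lemma}\label{lem:preserve}
Each $\gamma\in\langle\iota,\rho\rangle$ preserves $\mathcal U$. The tuple $\gamma\bg$ is admissible, with $S(\gamma\bg)=S(\bg)$.
\end{lemma}
\begin{proof}
The entries of $\gamma\bg$ are folded cluster monomials, so $D(\gamma\bg)\supseteq D(\bg)$. Since $\gamma$ preserves $\pm\omega$, this says that $\gamma D(\bg)\supseteq D(\bg)$. The same holds for $\gamma^{-1}$, so we have equality. By Lemma~\ref{lem:admissible}, $\mathcal U$ is the set of elements of $\C(L)$ on which all of $D(\bg)$ is non-negative, and so it is preserved. Condition~\eqref{eq:height} is preserved by Proposition~\ref{prop:unfold}\eqref{unf:trop}.
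\end{proof}

\begin{lemma}\label{lem:small}
Let $K$ be the convex hull of the $\Newt g_j$. The only $m\in L$ with $3m\in K$ is $m=0$.
\end{lemma}
\begin{proof}
Write $\sigma(p):=p_1+p_2+p_3$. By the table, every $p\in K$ satisfies
\begin{gather*}
p_1,\ p_4,\ \sigma(p)\geq-2,\qquad2\sigma(p)-3p_2\leq8,\qquad2\sigma(p)-3p_3\leq8,\\
8p_1+8p_2+7p_3+4p_4\leq20.
\end{gather*}
Take $p=3m$. The first line gives $m_1,m_4,\sigma(m)\geq0$, and then $m_2,m_3\geq0$. The second gives $m_1=m_2=m_3=0$ and $m_4\leq1$. Finally $m_4\equiv m_3\bmod 2$.
\end{proof}

\subsection{Adjoining two copies of $E_8$}
We want a single polynomial with the same mutations as $\bg$. We use two properties of the lattice $E_8$. The only lattice points in the convex hull of its roots are the roots and the origin, since the roots are the shortest vectors. Every non-zero integral functional is at most $-2$ on some root, since all coefficients of the highest root are at least $2$.

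Let $\Lambda:=E_8\oplus E_8$, with set of roots $\Phi$. In the usual coordinates on $E_8$, every root has first coordinate in $[-1,1]$, and fourteen have first coordinate $1$. Choose eight of these, $r_1,\ldots,r_8$, and put $\beta_j:=(r_j,r_j)\in\Lambda$. Let $\Pi$ be the convex hull of $\Phi$ and the $\beta_j$.

A non-zero lattice point of $\Pi$ projects to a root $r$ in one of the two factors, say the first. The face of $\Pi$ over $r$ is either the point $(r,0)$ or the primitive segment from $(r,0)$ to $(r,r)$. Hence the non-zero lattice points of $\Pi$ are the roots and the $\beta_j$, and all of them are vertices.

Let $N:=L\oplus\Lambda$, a lattice of rank $20$. For an admissible tuple $\bg'$ define
$$F(\bg'):=\sum_{\alpha\in\Phi}z^\alpha+\sum_{j=1}^8g_j'(x)\,z^{\beta_j}\in\C[N].$$

\begin{lemma}\label{lem:lift}
We have $F(\bg')^\tr(w)\leq-2$ for all non-zero $w\in M$, and $S(F(\bg'))=S(\bg')$, where elements of $L^\vee$ are extended by zero on $\Lambda$.
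\end{lemma}
\begin{proof}
The inequality comes from the roots if $w|_\Lambda\neq0$, and from~\eqref{eq:height} otherwise. Let $(w,h)\in S(F(\bg'))$. Then $h^2$ divides the part $F_0$ of $F(\bg')$ of lowest $w$-degree.

Suppose that the projection of $\Newt h$ to $\Lambda_\R$ is not a point. Then the projection of $\Newt F_0$ contains a lattice segment whose midpoint is a lattice point. The only such segments in $\Pi$ join opposite roots $\pm\alpha$. So $z^\alpha$ and $z^{-\alpha}$ both have negative degree, which is absurd.

We may therefore take $h\in\C[L]$. Each summand in the definition of $F(\bg')$ must then admit $(w,h)$ separately. The summands $z^\alpha$ force $w|_\Lambda=0$, and the others give $(w,h)\in S(\bg')$. The converse is clear.
\end{proof}

Extend $\tau$ to $\C(N)$ by fixing the $z^\lambda$, and define
$$f_t:=F(\tau^t\bg)=\tau^t(f_0),\qquad P_t:=\Newt f_t\qquad(t\in\Z).$$
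Applying Proposition~\ref{prop:unfold}\eqref{unf:coeffs} to the coefficient of $z^0$ in $f_0^k$ proves Theorem~\ref{thm:main}\eqref{main:period} for $n=20$.

\subsection{The polynomials are rigid}
\begin{lemma}\label{lem:points}
Every non-zero lattice point of $P_0$ is either $(0,\alpha)$ with $\alpha\in\Phi$, or lies in some $\Newt g_j\times\{\beta_j\}$. In particular it lies on the boundary of $P_0$.
\end{lemma}
\begin{proof}
This is clear for points lying over a vertex of $\Pi$. Write a point $(m,0)\in P_0$ as a convex combination of exponents of $f_0$, and let $\epsilon$ be the total weight of those lying over the $\beta_j$. Considering the first coordinate in each copy of $E_8$, we see that the roots of each copy have total weight at least $\epsilon$. Thus $\epsilon\leq1/3$. Since $0\in K$ we get $3m\in K$, and Lemma~\ref{lem:small} applies.
\end{proof}

\begin{prop}
Each $f_t$ is a rigid MMLP.
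\end{prop}
\begin{proof}
By Proposition~\ref{prop:unfold}, $f_t$ has non-negative integer coefficients and vertex coefficients $1$. It has no constant term. Its exponents generate $N$, because $\Phi$ generates $\Lambda$ and $\tau^t\bg$ generates $\C(L)$. The origin is interior to $P_t$ by Lemma~\ref{lem:lift}, and the vertices are primitive because their projections to $\Lambda$ are. By Lemmas~\ref{lem:preserve} and~\ref{lem:lift}, $S(f_t)$ consists of the four pairs $(w_i,h_i)$.

Let $f$ have Newton polytope $P_t$, vertex coefficients $1$, and constant term $0$, and suppose that it admits these pairs. The coefficient of each $z^\lambda$ in $f$ lies in $\mathcal U$. The same is then true of $\tau^{-t}f$, whose Newton polytope is $P_0$ by Proposition~\ref{prop:unfold}\eqref{unf:trop}. By Lemma~\ref{lem:points},
$$\tau^{-t}f=a_0+\sum_{\alpha\in\Phi}a_\alpha z^\alpha+\sum_je_jz^{\beta_j},$$
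where $a_0,a_\alpha\in\C$, $e_j\in\mathcal U$, and $e_j^\tr\geq g_j^\tr$.

Apply to $e_j$ the map that makes $g_j$ a monomial. The result is a Laurent polynomial, and the inequality is preserved, so it is a multiple of that monomial. Thus $e_j\in\C g_j$. Applying $\tau^t$, the conditions on the vertex coefficients and constant term give $f=f_t$. Now use Proposition~\ref{prop:criterion}.
\end{proof}

\subsection{The polynomials lie in infinitely many classes}
\begin{prop}\label{prop:classes}
For fixed $t$, at most $8!$ integers $k$ have $f_k$ mutation equivalent to $f_t$.
\end{prop}
\begin{proof}
Monomial maps conjugate mutations to mutations, so we can collect them at the end of a sequence. By Lemmas~\ref{lem:even} and~\ref{lem:lift}, an equivalence then has the form
$$A\bigl(F(\mu\tau^k\bg)\bigr)=F(\tau^t\bg).$$
Here $\mu\in\Gamma$ is a composite of mutations of even seeds, ending at an even seed $(w_i',v_i')$, and $A$ is a monomial map.

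The map $A$ carries the pairs $(w_i',1+x^{v_i'})$ to the pairs $(w_i,h_i)$, in some order. So it preserves $L$, which is spanned over $\Q$ by the $v_i'$, and $\Lambda$, which is the common kernel of the $w_i'$. It also sends each $x^{v_i'}$ to some $x^{\pm v_l}$, and so acts on $\C(2\Z^4)$ as an element of $\GL_4(\Z)$.

The roots are the exponents of $z$ with non-zero constant coefficient. Hence $A$ permutes the monomials $z^\alpha$. As $\Phi$ generates $\Lambda$, it also permutes the monomials $z^{\beta_j}$. Thus there is a permutation $\pi$ with
$$A\mu\tau^k(g_j)=\tau^t(g_{\pi(j)})\qquad\text{for all }j.$$

Suppose that $(k,\mu,A)$ and $(k',\mu',A')$ give the same $\pi$. The $g_j$ generate $\C(L)$, so $\tau^{k-k'}=(A\mu)^{-1}A'\mu'$ on this field. Proposition~\ref{prop:3adic} gives $k=k'$.
\end{proof}

\subsection{More than twenty variables}\label{subsec:more}
For $n=20+r$, add $g:=\sum_{i=1}^r(s_i+s_i^{-1})$ to $f_t$. The periods of the $f_t+g$ still agree. The only new lattice points in the Newton polytope are the $2r$ new vertices.

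Let $F=F(\bg')$ with $\bg'$ admissible, and let $g'$ be a Laurent polynomial in the $s_i$ with the origin interior to its Newton polytope. We claim that any $(w,h)\in S(F+g')$ lies in $S(F)$ or in $S(g')$. This is clear if $w$ vanishes on $N$ or on $\Z^r$, since $h$ divides the lowest part of $F+g'$.

Suppose that $w$ vanishes on neither. By Lemma~\ref{lem:lift}, $h^2$ divides the lowest part $F_{-H}+g'_{-H}$. Applying the Euler derivation defined by $w|_N$ shows that $h$ divides $F_{-H}$, and hence also $g'_{-H}$. One of these is non-zero, so $h$ involves only one of the two sets of variables. Some monomial in the other set occurs in $F+g'$ in negative degree, with a constant coefficient. Then $h$ divides this constant, which is absurd. The claim follows.

We next treat rigidity. The four pairs $(w_i,h_i)$ determine $f_t+g$ as before. The remaining factors are sums of monomials $s_i^{\pm1}$ with distinct $i$. Their Newton polytopes are unimodular simplices, so these factors too are determined by their Newton polytopes and vertex coefficients. This is the only property of the factors needed for~\cite[Proposition~8]{CHK22}, so $f_t+g$ is a rigid MMLP.

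By the claim, an equivalence from $f_k+g$ to $f_t+g$ has the form $A(F+g')=f_t+g$, with $F$ equivalent to $f_k$. The exponents of $s_i^{\pm1}$ form an opposite pair lying outside the span of the other exponents of $f_t+g$. The polynomial $F$ has no such pair, since its only opposite pairs are roots. Hence $A$ preserves $N$ and $A(F)=f_t$, and Proposition~\ref{prop:classes} applies. This proves parts~\eqref{main:rigid}--\eqref{main:period} of Theorem~\ref{thm:main} for all $n\geq20$.

\section{Toric degenerations}\label{sec:fano}
It remains to prove Theorem~\ref{thm:main}\eqref{main:fano}. Taking products with $(\PP^1)^r$, we may assume that $n=20$. We use theta functions, in the following form.

\begin{thm}[\cite{GHKK18}]\label{thm:theta}
Let $(w_j,v_j)\in M'\times N'$ be a seed whose quiver has a maximal green sequence. There are Laurent polynomials $\vartheta_a\in\C[t_j^{\pm1}][M']$, for $a\in M'$, with the following properties.
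\begin{enumerate}
\item\label{theta:pointed} We have $\vartheta_a=\chi^a\,\Theta_a\bigl((t_j\chi^{w_j})_j\bigr)$, where $\Theta_a$ is a polynomial with constant term $1$. It depends only on the quiver and the integers $a(v_j)$, compatibly with automorphisms of the quiver.
\item\label{theta:product} Given $a,b\in M'$ and a sequence of mutations $s$, define $e$ by $\varphi_s(e)=\varphi_s(a)+\varphi_s(b)$. Then $\vartheta_a\vartheta_b$ equals $\vartheta_e$ times a monomial in the $t_j$, plus a finite $\C[t_j^{\pm1}]$-linear combination of $\vartheta_{e'}$ for which $\varphi_s(e')-\varphi_s(e)$ is a non-empty sum of vectors $w_j^s$.
\end{enumerate}
\end{thm}

To match this with the usual statement, take the cluster algebra with mutable variables $A_i$, frozen torus $\C[t_j^{\pm1}][M']$, and $\hat y_j=t_j\chi^{w_j}\prod_iA_i^{w_j(v_i)}$. It has full rank. Its theta functions form a basis of the upper cluster algebra. They are pointed in every cluster, with leading exponents related by tropical mutation~\cite[Theorem~0.3, Propositions~0.14 and~3.6]{GHKK18}; see also~\cite[Appendix~A]{Qin19}. Keep those with leading term $\chi^a\prod_iA_i^{a(v_i)}$, and set $A_i=1$.

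We apply Theorem~\ref{thm:theta} to the doubled seed, so that $M'=\frac12\Z^4$. The full subquiver of $Q$ on $\mathbf1\cup\mathbf2\cup\mathbf3$ comes from the four-punctured sphere, and has a maximal green sequence~\cite{Mil17}. So does $Q$, which is obtained from it by adding two sinks~\cite{CL19}.

\subsection{The anticanonical ring}
Specialise $t_i=1$ and $t_{i'}=-1$ for $1\leq i\leq4$. The $\vartheta_a$ remain linearly independent, since they have distinct lowest terms. Each $\Theta_a$ is symmetric in $i$ and $i'$, so after specialising it is even in every $\chi^{w_i/2}$. The exponents of $\vartheta_a$ therefore lie in $a+\Z^4$. As $\Z^4\subset L^\vee$, the $\vartheta_a$ with $a\in L^\vee$ span a ring.

\begin{lemma}\label{lem:convex}
If $\vartheta_e$ occurs in $\vartheta_a\vartheta_b$ then $g_j^\tr(e)\geq g_j^\tr(a)+g_j^\tr(b)$ for all $j$.
\end{lemma}
\begin{proof}
Choose $s$ to be empty, a mutation at one pair $\mathbf i$, or the sequence in Proposition~\ref{prop:unfold}, so that $g_j$ is a monomial with non-negative exponents in the resulting folded cluster $\xi_1,\ldots,\xi_4$. In each case the vertices $i$ and $i'$ still have the same arrows. By~\eqref{eq:y},
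$$x^{v_k^s}=\prod_{i=1}^4\psi_s(\xi_i^2)^{w_i^s(v_k^s)}.$$
The $v_k^s$ form a basis of $2\Z^4$ and the $w_i^s$ form a basis of its dual. Hence the $\psi_s(\xi_i^2)$ are the monomials dual to the $w_i^s$. By~(M2), $g_j^\tr\circ\varphi_s^{-1}$ is then linear, and non-negative on every $w_i^s$. Apply Theorem~\ref{thm:theta}\eqref{theta:product}.
\end{proof}

Let $P_t^\vee:=\{u\in M_\R\mid f_t^\tr(u)\geq-1\}$. Write $M=L^\vee\oplus\Lambda^\vee$, and put $\vartheta_{(a,a')}:=\vartheta_a\chi^{a'}$. The polytope $dP_0^\vee$ is defined by $a'(\alpha)\geq-d$ for $\alpha\in\Phi$, and $g_j^\tr(a)+a'(\beta_j)\geq-d$ for $1\leq j\leq 8$. By Lemma~\ref{lem:convex},
$$R:=\bigoplus_{d\geq0}R_d,\qquad R_d:=\bigoplus_{u\in dP_0^\vee\cap M}\C\,\vartheta_u,$$
is a graded domain. Define $X:=\Proj R$. This does not depend on $t$.

\subsection{The families}
We follow the Rees construction of~\cite[\S8]{GHKK18}. Fix $t$, and let $\varphi$ be $\varphi_{\tau^t}$, extended by the identity on $\Lambda^\vee$. By Proposition~\ref{prop:unfold}, $\varphi$ maps $dP_0^\vee\cap M$ bijectively onto $dP_t^\vee\cap M$. Use it to relabel the basis of $R_d$.

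Up to a linear map, $\varphi$ is $\varphi_s$ for a sequence $s$ ending at $Q$ or its opposite. The $w_j^s$ are then four independent vectors, each repeated twice, so some integral linear functional $\ell$ is positive on their images. In the new labels, Theorem~\ref{thm:theta}\eqref{theta:product} reads
$$\vartheta_u\vartheta_{u'}=\pm\vartheta_{u+u'}+\sum_{\ell(e)>\ell(u+u')}c_e\,\vartheta_e.$$
Replacing $c_e$ by $c_e\,\varepsilon^{\ell(e-u-u')}$ defines a graded algebra $\mathcal R$, free over $\C[\varepsilon]$. Its fibres over $\varepsilon\neq0$ are isomorphic to $R$.

The fibre over $\varepsilon=0$ is a commutative twist of the semigroup algebra of the cone over $P_t^\vee$. The twist is trivial because $\C^\times$ is divisible. So this fibre is the anticanonical ring of $X_{f_t}$. Each $R_d$ is finite-dimensional, so by triangularity the basis elements labelled by generators of the semigroup generate $\mathcal R$. Thus $\mathcal X:=\Proj\mathcal R\to\mathbb A^1$ is a flat projective family, with special fibre $X_{f_t}$ and all other fibres isomorphic to $X$.

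The interior lattice points of $dP_t^\vee$ are the lattice points of $(d-1)P_t^\vee$. Hence the special ring is normal and Gorenstein, with canonical module generated in degree one. These conditions are open, and every orbit of the two-dimensional torus grading $\mathcal R$ has the vertex over $\varepsilon=0$ in its closure. So all fibres are normal, and $\mathcal R$ is Gorenstein with canonical module $\mathcal R(-1)$.

The sheaf $\mathcal O(1)$ is invertible in codimension one on the special fibre, and hence on every fibre. It follows that $\mathcal O_{\mathcal X}(d)$ restricts to the $d$th reflexive power of the anticanonical sheaf on each fibre. It is an ample line bundle for sufficiently divisible $d$. The family is therefore $\Q$-Gorenstein, and $X$ is Fano.

Finally, by Lemma~\ref{lem:points} the origin is the only interior lattice point of $P_0$, so $X_{f_0}$ has canonical singularities. Canonical singularities are preserved by small deformations~\cite{Kaw99}, so $X$ is canonical. This completes the proof of Theorem~\ref{thm:main}.\qed

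\end{document}
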